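\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\title{Unitriangular Factorizations and Short Paths in $\Z^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A unitriangular factorization expresses a matrix as a product of upper and lower triangular matrices with ones on the diagonal. In 1988, Dennis and Vaserstein showed that six factors suffice in $SL_k(\Z)$ when $k$ is large. We prove that four factors suffice for every $k\geq 72$, which is best possible. In terms of the paths that Peterson and Serhiyenko use to classify $SL_k$-tilings, any two positively oriented bases of $\Z^k$ can be joined by inserting $k$ vectors. The main step is a way to prescribe one corner of a Schur complement. As an application, we show that for large $k$ every matrix in $SL_k(\Z)$ is a product of two commutators. Both results extend to rings of finite stable rank with bounded elementary generation.
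\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A matrix is \textit{unitriangular} if it is triangular with ones on the diagonal. We write $U_k$ and $L_k$ for the groups of upper and lower unitriangular $k\times k$ matrices. Over a field one has $SL_k=U_kL_kU_kL_k$, and the same holds over commutative rings of stable rank one, see \cite{bass,vss}. The ring $\Z$ has stable rank two, and in $SL_2(\Z)$ the number of factors is governed by continued fractions and is unbounded. For $k\geq3$, Carter and Keller \cite{ck83,ck84} proved that $SL_k(\Z)$ is boundedly generated by elementary matrices. Dennis and Vaserstein \cite{dv88} deduced that the number of unitriangular factors is bounded independently of $k\geq3$, and is at most six once $k$ is large. The problem of finding the shortest such factorizations is surveyed in \cite{vss}. To our knowledge the bound six has not been improved, and the exact number was not known for any $k\geq3$.

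The motivation for \cite{dv88} was a question of Newman \cite{newman} on the number of commutators needed to express a matrix in $SL_k(\Z)$. It is shown there that six commutators suffice for large $k$, and we know of no later bound below four. By comparison, two commutators suffice over rings of stable rank one \cite{vw} and in the stable elementary group \cite{dv89}. Bounds for arbitrary words were obtained by Avni and Meiri \cite{am}.

In another direction, Peterson and Serhiyenko \cite{ps} classified the tame $SL_k$-tilings of Bergeron and Reutenauer \cite{br}, extending the work of Short \cite{short} for $k=2$. They call a sequence of vectors in $\Z^k$ a \textit{path} if any $k$ consecutive vectors have determinant one, and they show that every tame tiling is the pairing of two independent paths. Their proof rests on the fact that any two pieces of paths can be joined, because the companion matrices that advance a path, called $J$ matrices, generate $SL_k(\Z)$. They do not consider the length of the join.

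We observe that the triangular factors of a matrix can be read off from the tiling of a path. A factorization with four factors is then the same thing as a join with $k$ new vectors. We show that such a join always exists when $k$ is large.

\begin{theorem}\label{thm:A}
Let $k\geq72$. Then
\[
SL_k(\Z)=U_kL_kU_kL_k,
\]
and three unitriangular factors do not suffice. Equivalently, every matrix in $SL_k(\Z)$ is a product of $2k$ $J$ matrices. The number $2k$ is also best possible.
\end{theorem}

The same construction works with block triangular matrices, and this has a consequence for Newman's question.

\begin{theorem}\label{thm:B}
For all sufficiently large $k$, every matrix in $SL_k(\Z)$ is a product of two commutators in $SL_k(\Z)$.
\end{theorem}

Finally, both statements hold in the generality in which Dennis and Vaserstein obtained six factors. Here $E_k(R)$ is the group generated by the elementary matrices over $R$.

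\begin{theorem}\label{thm:C}
Let $R$ be a ring of stable rank at most $s$. Suppose that for some $r\geq s+1$ every element of $E_r(R)$ is a product of at most $m$ elementary matrices.
\begin{enumerate}
\item[(a)] If $k\geq r+s+m(s+2)$, then $E_k(R)=U_kL_kU_kL_k$.
\item[(b)] If $k$ is sufficiently large in terms of $s,r,m$, then every element of $E_k(R)$ is a product of two commutators in $E_k(R)$.
\end{enumerate}
\end{theorem}

We do not determine the number of factors over $\Z$ for $3\leq k\leq71$, and we do not decide whether one commutator is enough.

We regard a matrix as a pairing between two families of vectors that can be moved independently, which resembles the description of tilings in \cite{ps}. The classical reduction of Bass \cite{bass} removes one coordinate at a time, and ends with a small matrix over which it gives no control. Dennis and Vaserstein dispose of this matrix by spreading it over many coordinates. All four factors have already been used on those coordinates, so they need two more. The new step is Proposition~\ref{prop:reserve}, which uses the freedom in the two families to split off an identity block on which the two middle factors remain unused. Enough of these blocks absorb the small matrix at no extra cost.

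Section~\ref{sec:background} recalls paths and stable rank, and relates paths to triangular matrices. Section~\ref{sec:main} constructs the factorization. In Section~\ref{sec:applications} we return to paths and friezes, and then treat other rings. Section~\ref{sec:commutators} contains the results on commutators.

\section{Background}\label{sec:background}

This section fixes notation and states the results that we take from the literature.

\subsection{Paths}

Let $k\geq 2$ and set $\eps=(-1)^{k-1}$. The following notions come from \cite{ps}, except that we also allow finite paths.

\begin{definition}
A \textit{frame} is a matrix in $SL_k(\Z)$, viewed as the list of its columns. A \textit{path} is a sequence of vectors $\gamma_i\in\Z^k$ in which any $k$ consecutive terms form a frame. A \textit{$J$ matrix} is an integer matrix with columns $e_2,\ldots,e_k,v$, where the first entry of $v$ is $\eps$.
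\end{definition}

If $F=(\gamma_1,\ldots,\gamma_k)$ is a frame, then the frames $(\gamma_2,\ldots,\gamma_{k+1})$ are exactly the products of $F$ with a $J$ matrix on the right. Thus $g$ is a product of $t$ $J$ matrices if and only if some path with $k+t$ terms begins with the frame $I_k$ and ends with the frame $g$.

Recall that a \textit{tame $SL_k$-tiling} is a $\Z\times\Z$ array of integers whose adjacent minors of size $k$ equal $1$ and whose adjacent minors of size $k+1$ vanish.

\begin{theorem}\label{thm:ps}\cite{ps}
The tame $SL_k$-tilings are exactly the arrays $\Phi(\gamma,\delta)$ with entries $\det(\gamma_i,\ldots,\gamma_{i+k-2},\delta_j)$, where $\gamma$ and $\delta$ are bi-infinite paths. If $\gamma_{i+n}=\eps\gamma_i$ for all $i$, then $\Phi(\gamma,\gamma)$ is the tiling of an $SL_k$-frieze of type $(k,n)$.
\end{theorem}

The array $\Phi(\gamma,\gamma)$ has $k-1$ diagonals of zeros. The blocks on either side of them are triangular, which leads to the following observation.

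\begin{proposition}\label{prop:paths}
The products of $k$ $J$ matrices are exactly the elements of $\eps L_kU_k$. Hence the products of $2k$ $J$ matrices are exactly the elements of $L_kU_kL_kU_k$.
\end{proposition}

\begin{proof}
Let $\gamma_1,\ldots,\gamma_{2k}$ be a path whose first frame is $I_k$ and whose last frame is $V$. Let $\Omega$ be the matrix whose $i$-th row is the functional $\omega_i=\det(\gamma_{i+1},\ldots,\gamma_{i+k-1},\,\cdot\,)$ for $1\leq i\leq k$. Then $\Omega$ and $\Omega V$ are neighboring blocks of $\Phi(\gamma,\gamma)$. We have $\omega_i(\gamma_i)=\eps$ and $\omega_i(\gamma_{i+k})=1$, while $\omega_i(\gamma_j)=0$ for $i<j<i+k$. Therefore $\Omega\in\eps L_k$ and $\Omega V\in U_k$, so $V\in\eps L_kU_k$.

Conversely, if $V=(v_1,\ldots,v_k)\in\eps L_kU_k$, then its leading $i\times i$ minor is $\eps^i$. Thus
\[
\det(e_{i+1},\ldots,e_k,v_1,\ldots,v_i)=(-1)^{i(k-i)}\eps^i=1,
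\]
and $e_1,\ldots,e_k,v_1,\ldots,v_k$ is a path.
\end{proof}

Taking inverses shows that $SL_k(\Z)=L_kU_kL_kU_k$ if and only if $SL_k(\Z)=U_kL_kU_kL_k$.

\subsection{Block triangular matrices}

From now on $R$ is an associative ring with identity, and matrices have entries in $R$ unless stated otherwise. A \textit{composition} $\bb=(b_1,\ldots,b_t)$ is a list of positive integers. We write $|\bb|$ for its sum and $\bb\cc$ for the concatenation of $\bb$ and $\cc$.

\begin{definition}
Let $U_\bb$ and $L_\bb$ be the groups of block upper and block lower triangular matrices with diagonal blocks $I_{b_1},\ldots,I_{b_t}$. We set
\[
W_\bb=U_\bb L_\bb U_\bb L_\bb,
\]
and we write $W_n$ when $\bb$ consists of $n$ ones.
\end{definition}

Note that $U_\bb W_\bb L_\bb=W_\bb$, and that $W_\bb\subseteq W_{\bb'}$ whenever $\bb'$ refines $\bb$.

Let $G_n$ be the kernel of $GL_n(R)\to K_1(R)$. It contains $E_n(R)$, and hence $W_n$. For $R=\Z$ we have $G_n=SL_n(\Z)$. A \textit{transvection} is a matrix $I+vw$, where $v$ is a column, $w$ is a row, and $wv=0$. Elementary matrices and the identity are transvections, and so are inverses and conjugates of transvections.

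\subsection{Stable rank}

The ring $R$ has \textit{stable rank at most $s$} if for every left invertible column $(r_1,\ldots,r_{s+1})$ there are $c_i\in R$ such that the column $(r_i+c_ir_{s+1})_{i\leq s}$ is left invertible. We fix such an $s\geq 1$ for the rest of the paper. For $\Z$, or any Dedekind domain, one may take $s=2$.

\begin{theorem}\label{thm:vas}\cite{v69,v71}
\begin{enumerate}
\item[(a)] Let $\binom{M_1}{M_2}$ be a left invertible matrix with $b$ columns, where $M_1$ has at least $b+s-1$ rows. Then $M_1+XM_2$ is left invertible for some $X$. Likewise, let $(M_1\ M_2)$ be right invertible with $b$ rows, where $M_1$ has at least $b+s-1$ columns. Then $M_1+M_2X$ is right invertible for some $X$.
\item[(b)] If $n\geq s+1$, then $G_n=E_n(R)$.
\end{enumerate}
\end{theorem}

We will use part (a) several times in the following form.

\begin{lemma}\label{lem:lu}
Let $a_1\geq b+s-1$ and $a=a_1+a_2$.
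\begin{enumerate}
\item[(a)] Let $P$ be a left invertible $a\times b$ matrix. There is an $a_1\times b$ matrix $P_1$ such that, for every $a_2\times b$ matrix $P'$, we have $luP=\binom{P_1}{P'}$ for some $l\in L_{(a_1,a_2)}$ and $u\in U_{(a_1,a_2)}$.
\item[(b)] Let $Q$ be a right invertible $b\times a$ matrix. There is a $b\times a_1$ matrix $Q_1$ such that, for every $b\times a_2$ matrix $Q'$, we have $Qlu=(Q_1\ Q')$ for some $l\in L_{(a_1,a_2)}$ and $u\in U_{(a_1,a_2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:vas}(a), we can choose $u$ so that the top $a_1$ rows of $uP$ form a left invertible matrix $P_1$. Adding left multiples of $P_1$ then turns the remaining rows into any given $P'$. Part (b) is symmetric.
\end{proof}

\section{The Factorization}\label{sec:main}

In this section we prove that $SL_k(\Z)=W_k$ for $k\geq72$. The first three subsections apply to any ring $R$ as above, and arithmetic enters only in the last one.

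\subsection{Pivots}

Over a commutative ring, $g\in W_k$ if and only if there are an upper unitriangular matrix with rows $x_i$ and a lower unitriangular matrix with columns $y_j$ such that all leading minors of the pairing $(x_igy_j)$ equal one. We choose these two families a few vectors at a time.

\begin{definition}
Let $g\in GL_n(R)$ and $0<a<n$. Suppose that there are matrices $X,Y$ with
\[
\mat{I_a&X\\0&I}\,g\,\mat{I_a&0\\Y&I}=\mat{A&B\\C&D},\qquad A\in GL_a(R).
\]
Then we call $A$ a \textit{pivot} of $g$ and write $g\rightsquigarrow(A,S)$, where $S=D-CA^{-1}B$ is the Schur complement.
\end{definition}

With $\mathcal U=U_{(a,n-a)}$ and $\mathcal L=L_{(a,n-a)}$, the relation $g\rightsquigarrow(A,S)$ says exactly that
\begin{equation}\label{eq:pivot}
g\in\mathcal U\mathcal L\,\diag(A,S)\,\mathcal U\mathcal L.
\end{equation}
In particular, if $g\in G_n$ and $A\in G_a$, then $S\in G_{n-a}$. Padding $X$ and $Y$ with zeros also gives $\diag(g,I_c)\rightsquigarrow(A,\diag(S,I_c))$.

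The next two lemmas are forms of the usual rank reduction, see \cite{bass,dv88,tavgen}.

\begin{lemma}\label{lem:glue}
If $g\rightsquigarrow(A,S)$ with $A\in W_{\bb}$ and $S\in W_{\cc}$, then $g\in W_{\bb\cc}$.
\end{lemma}

\begin{proof}
Write $\diag(A,S)=u_1l_1u_2l_2$, where $u_i\in U_{\bb\cc}$ and $l_i\in L_{\bb\cc}$ are block diagonal with respect to $(a,n-a)$. These four matrices normalize $\mathcal U$ and $\mathcal L$. Hence \eqref{eq:pivot} gives $g\in(\mathcal Uu_1)(\mathcal Ll_1)(u_2\,\mathcal U)(l_2\mathcal L)\subseteq W_{\bb\cc}$.
\end{proof}

\begin{lemma}\label{lem:bass}
Let $g\in GL_n(R)$ and $0<a<n$.
\begin{enumerate}
\item[(a)] Let $K$ be a set of at least $a+s-1$ column indices. There is a matrix $X$ such that the columns of $(I_a\ X)g$ indexed by $K$ form a right invertible matrix.
\item[(b)] If $n\geq2a+s-1$, then $g\rightsquigarrow(I_a,S)$ for some $S$.
\end{enumerate}
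\end{lemma}

\begin{proof}
Let $\eta$ consist of the first $a$ columns of $g^{-1}$. Write $\eta_K$ for its rows indexed by $K$ and $\eta'$ for its other rows. By Theorem~\ref{thm:vas}(a), there are $Z$ and $\rho$ with $\rho(\eta_K+Z\eta')=I_a$. Let $\xi$ be the $a\times n$ matrix that equals $\rho$ in the columns $K$ and $\rho Z$ in the others. Then $\xi\eta=I_a$, so $\xi g^{-1}$ has the form $(I_a\ X)$. Since $\rho$ is right invertible, this proves (a).

For (b), let $K$ consist of the last $n-a$ indices. Then $(I_a\ X)g=(A_0\ B)$ with $B$ right invertible, and we choose $Y$ with $A_0+BY=I_a$.
\end{proof}

\subsection{Reserving a block}

Lemma~\ref{lem:bass} gives no information about $S$. We now show that one corner of $S$ can be prescribed, provided that the pivot is allowed to vary in $W_{(a_1,a_2)}$.

\begin{proposition}\label{prop:reserve}
Let $b\geq1$, $a_1\geq b+s-1$, and $a_2\geq b$. Set $a=a_1+a_2$ and let $n\geq2a+s-1$. Then every $g\in GL_n(R)$ satisfies $g\rightsquigarrow(A,S)$, where $A\in W_{(a_1,a_2)}$ and the lower right $b\times b$ block of $S$ is $I_b$.
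\end{proposition}

\begin{proof}
Divide the indices into three consecutive groups of sizes $a$, $n-a-b$, and $b$, and let $g_{ij}$ with $1\leq i,j\leq3$ be the corresponding blocks. We may multiply $g$ on the left by $\mathcal U$ and on the right by $\mathcal L$, since this preserves \eqref{eq:pivot}.

\medskip\noindent\textbf{Step 1.} \textit{We may assume that $P=g_{13}$ is left invertible and that $B=(g_{12}\ g_{13})$ is right invertible.}

The last $b$ columns of $g$ form a left invertible matrix, so by Theorem~\ref{thm:vas}(a) we may assume that $g_{13}$ is left invertible. Apply Lemma~\ref{lem:lu}(a) with $P'=\binom{0}{I_b}$, and use the last $b$ rows to clear the others. This gives $C\in GL_a(R)$ with $Cg_{13}=\binom{0}{I_b}$.

Let $\xi$, $\zeta$, and $\Theta$ be the first $a-b$ rows, the next $b$ rows, and the last $n-a$ rows of $\diag(C,I)g$. Using subscripts for the three groups of columns, we have $\xi_3=0$ and $\zeta_3=I_b$. Set $\Theta'=\Theta-\Theta_3\zeta$, so that $\Theta'_3=0$. The matrix with rows $\xi,\zeta,\Theta'$ is invertible, and hence so is
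\[
\mat{\xi_1&\xi_2\\ \Theta'_1&\Theta'_2}.
\]
The second group has $n-a-b\geq(a-b)+s-1$ columns. By Lemma~\ref{lem:bass}(a), there is therefore a matrix $X$ such that $\xi_2+X\Theta'_2$ is right invertible.

Now replace $\xi$ by $\xi+X\Theta$. In the second and third groups of columns, the first $a$ rows become
\[
\mat{I&X\Theta_3\\0&I_b}\mat{\xi_2+X\Theta'_2&0\\ \zeta_2&I_b},
\]
which is right invertible. The last $b$ columns of this matrix still contain $\zeta_3=I_b$, so they form a left invertible matrix. Both properties survive multiplication by $C^{-1}$ on the left. The net effect on $g$ is to add $C^{-1}\binom{X}{0}\Theta$ to its first $a$ rows, which is multiplication by an element of $\mathcal U$.

\medskip\noindent\textbf{Step 2.} \textit{We may assume in addition that $g_{11}=0$ and that $Q=g_{31}$ is right invertible.}

Let $\sigma$ be a right inverse of $B$, and set $H=(g_{32}\ g_{33})$. Multiplication on the right by the element of $\mathcal L$ with lower left block $Y$ changes only the first $a$ columns, and it acts by
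\begin{equation}\label{eq:Y}
g_{11}\mapsto g_{11}+BY,\qquad g_{31}\mapsto g_{31}+HY.
\end{equation}
Taking $Y=-\sigma g_{11}$, we may assume that $g_{11}=0$. Subtracting $H\sigma$ times the first $a$ rows from the last $b$ rows then gives the matrix $\big(g_{31}\ \ H(I-\sigma B)\big)$. It consists of rows of an invertible matrix, so it is right invertible. By Theorem~\ref{thm:vas}(a), the matrix $g_{31}+H(I-\sigma B)Z$ is right invertible for some $Z$. We apply \eqref{eq:Y} with $Y=(I-\sigma B)Z$. Since $BY=0$, the block $g_{11}$ remains zero.

\medskip\noindent\textbf{Step 3.} \textit{Choosing the pivot.}

Let $A\in GL_a(R)$ be arbitrary and apply \eqref{eq:Y} with $Y=\sigma A$. This gives $g\rightsquigarrow(A,S)$, where the lower right $b\times b$ block of $S$ is
\[
g_{33}-(Q+H\sigma A)A^{-1}P=D-QA^{-1}P,\qquad D=g_{33}-H\sigma P.
\]
Note that $P$, $Q$, and $D$ do not depend on $A$. Let $P_1$ and $Q_1$ be as in Lemma~\ref{lem:lu}, and take
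\[
Q'=(I_b\ \ 0),\qquad P'=\mat{D-I_b-Q_1P_1\\0}.
\]
We obtain $l_1,l_2\in L_{(a_1,a_2)}$ and $u_1,u_2\in U_{(a_1,a_2)}$ with $Ql_1u_1=(Q_1\ Q')$ and $l_2u_2P=\binom{P_1}{P'}$. Set $A=(l_1u_1l_2u_2)^{-1}$. Then $A\in W_{(a_1,a_2)}$ and
\[
QA^{-1}P=Q_1P_1+Q'P'=D-I_b,
\]
so the lower right block of $S$ is $I_b$.
\end{proof}

\subsection{Using the reserved blocks}

Each identity block can absorb one transvection. This plays the role of the spreading argument of \cite{dv88}.

\begin{lemma}\label{lem:absorb}
If $g\in GL_n(R)$ is a product of $m$ transvections and $\cc$ has $m$ parts, then $\diag(g,I_{|\cc|})\in W_{(n)\cc}$.
\end{lemma}

\begin{proof}
We induct on $m$, the case $m=0$ being trivial. Let $\cc=\cc'(c)$ and $h=\diag(g,I_{|\cc'|})$. There is a transvection $\tau=I+vw$ such that $h\tau=\diag(g',I_{|\cc'|})$, where $g'$ is a product of $m-1$ transvections. With $e_1\in R^c$, set $X=hve_1^T$ and $Y=e_1w$. Then
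\[
\mat{I&X\\0&I_c}\mat{h&0\\0&I_c}\mat{I&0\\Y&I_c}=\mat{h\tau&X\\Y&I_c}.
\]
Since $w\tau^{-1}v=0$, we have $Y(h\tau)^{-1}X=0$. Thus $\diag(h,I_c)\rightsquigarrow(h\tau,I_c)$. By induction $h\tau\in W_{(n)\cc'}$, and Lemma~\ref{lem:glue} applies.
\end{proof}

\begin{example}
Let $h=\mat{2&1\\1&1}$, $v=(1,1)^T$, $w=(1,-1)$, and $c=1$. The product in the proof is
\[
\mat{5&-2&3\\3&-1&2\\1&-1&1}.
\]
Its upper left $2\times2$ block is $h\tau$, and the Schur complement of this block is still $1$.
\end{example}

The following definition keeps track of the blocks that have been reserved.

\begin{definition}
A pair of compositions $(\bb;\cc)$, with $\cc$ possibly empty, is \textit{complete} if $\diag(g,I_{|\cc|})\in W_{\bb\cc}$ for every $g\in G_{|\bb|}$.
\end{definition}

Refining either composition preserves completeness, and $(\bb;\emptyset)$ is complete exactly when $G_{|\bb|}=W_\bb$.

\begin{proposition}\label{prop:rules}
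\leavevmode
\begin{enumerate}
\item[(a)] If $(\bb;\cc)$ is complete and $|\bb|\geq a+s-1$, then $((a)\bb;\cc)$ is complete.
\item[(b)] Let $(\bb;\dd\cc)$ be complete with $b=|\dd|\geq1$. If
\[
a_1\geq b+s-1,\qquad a_2\geq b,\qquad |\bb|\geq a_1+a_2-b+s-1,
\]
then $((a_1,a_2)\bb\dd;\cc)$ is complete.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), let $g\in G_{a+|\bb|}$. By Lemma~\ref{lem:bass}(b) we have $g\rightsquigarrow(I_a,S)$ with $S\in G_{|\bb|}$. Then $\diag(S,I_{|\cc|})\in W_{\bb\cc}$, and we apply Lemma~\ref{lem:glue} to $\diag(g,I_{|\cc|})$.

For (b), let $g\in G_n$, where $n=a_1+a_2+|\bb|+b\geq2(a_1+a_2)+s-1$. Proposition~\ref{prop:reserve} gives $g\rightsquigarrow(A,S)$ with $A\in W_{(a_1,a_2)}$ and
\[
S=\mat{S_1&S_2\\S_3&I_b}=\mat{I&S_2\\0&I_b}\mat{g'&0\\0&I_b}\mat{I&0\\S_3&I_b},\qquad g'=S_1-S_2S_3.
\]
Here $g'\in G_{|\bb|}$, so $\diag(g',I_b,I_{|\cc|})\in W_{\bb\dd\cc}$ by assumption. After padding with $I_{|\cc|}$, the left factor lies in $U_{\bb\dd\cc}$ and the right factor lies in $L_{\bb\dd\cc}$. Hence $\diag(S,I_{|\cc|})\in W_{\bb\dd\cc}$, and we apply Lemma~\ref{lem:glue} as before.
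\end{proof}

\subsection{Transvections over $\Z$}

It remains to bound the number of transvections in a small integer matrix. The argument in this subsection is that of Carter and Keller \cite{ck84}, see also \cite{nica}. We repeat it because counting transvections, rather than elementary matrices, gives a smaller bound.

For $A\in SL_2(\Z)$, let $\ell(A)$ be the least number of transvections in $SL_3(\Z)$ whose product is $\diag(A,1)$. Then $\ell(AA')\leq\ell(A)+\ell(A')$ and $\ell(A^{-1})=\ell(A^T)=\ell(A)$. We write $E_{ij}(t)$ for the elementary matrices.

\begin{lemma}\label{lem:moves}
Let $A\in SL_2(\Z)$.
\begin{enumerate}
\item[(a)] We have $\ell(A)\leq\ell(-A)+3$.
\item[(b)] If the first row of $A$ is $(a,b)$ with $b\mid a-1$, then $\ell(A)\leq2$.
\item[(c)] If the first row of $A$ is $(a,tb)$ with $t\mid a-1$, then $\ell(A)\leq\ell(A')+2$ for some $A'\in SL_2(\Z)$ with first row $(a,b)$.
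\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from
\[
-I_2=\big(E_{12}(2)E_{21}(-1)E_{12}(-2)\big)\,E_{12}(4)\,E_{21}(-1).
\]

For (b), let $a=1+bt$. Then $AE_{21}(-t)$ has first row $(1,b)$, so $A=E_{21}(t')E_{12}(b)E_{21}(t)$ for some $t'$. This is a conjugate of $E_{12}(b)$ times $E_{21}(t+t')$.

For (c), we can write $A=I+\diag(t,1)N$, where $N$ is an integer matrix with upper right entry $b$. The matrix $A'=I+N\diag(t,1)$ has first row $(a,b)$. Set
\[
P=\mat{t&0&1\\0&1&0\\-1&0&0}\in SL_3(\Z),\qquad \widetilde N=\diag(N,0).
\]
The matrices
\[
I+P\widetilde N=\mat{A&0\\ *&1}\qquad\text{and}\qquad I+\widetilde NP=\mat{A'&*\\0&1}
\]
are conjugate by $P$. Each differs by one transvection from $\diag(A,1)$ and $\diag(A',1)$, respectively.
\end{proof}

\begin{lemma}\label{lem:power}
Let $A\in SL_2(\Z)$ have first row $(a,b)$, and let $M\geq1$ satisfy $a^M\equiv\pm1\pmod b$. Then $\ell(A^M)\leq9$.
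\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, $A^M=\lambda I+\mu A$ for some integers $\lambda,\mu$. If $\mu=0$, then $A^M=\pm I$ and we are done, so assume that $\mu\neq0$. The first row of $A^M$ is $(a',\mu b)$ with $a'=\lambda+\mu a$. Since $A$ is triangular modulo $b$, we have $a'\equiv a^M\equiv\pm1\pmod b$. Since $A^M$ is scalar modulo $\mu$, we have $\mu\mid a'^2-1$. Hence $\mu=\mu_+\mu_-$ with $\mu_+\mid a'-1$ and $\mu_-\mid a'+1$.

We now use Lemma~\ref{lem:moves}. By part (c) we remove the factor $\mu_+$, and by part (a) we change the sign of the matrix. We also remove the factor $b$ by part (c), before the change of sign if $a'\equiv1\pmod b$ and after it otherwise. The resulting first row is $(-a',-\mu_-)$, to which part (b) applies. The total is $2+3+2+2=9$.
\end{proof}

\begin{proposition}\label{prop:21}
Every $A\in SL_2(\Z)$ satisfies $\ell(A)\leq21$.
\end{proposition}

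\begin{proof}
Let the first row of $A$ be $(a,b)$ and let the first column be $(a,c)^T$. If $b=0$, then $\ell(A)\leq4$. Otherwise we make three elementary operations, each using Dirichlet's theorem.

First, add a multiple of the second column to the first so that $a$ becomes an odd prime. Next, choose a sign with $\pm b\not\equiv1\pmod a$, and a prime $p$ with $p\equiv\pm b\pmod a$ and $p\equiv3\pmod4$. Adding a multiple of the first column to the second makes $b=\pm p$. The number $h=(p-1)/2$ is odd and prime to $a$. Finally, choose a prime $q$ with $q\equiv c\pmod a$ and $q\equiv-1\pmod h$. Adding a multiple of the first row to the second makes $c=q$.

Call the resulting matrix $A'$. Since $\gcd(h,q-1)=1$, there are positive multiples $M$ of $h$ and $M'$ of $q-1$ with $M-M'=1$. We have $a^M\equiv\pm1\pmod p$ and $a^{M'}\equiv1\pmod q$. Applying Lemma~\ref{lem:power} to $A'$ and to its transpose gives
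\[
\ell(A)\leq3+\ell(A'^M)+\ell(A'^{M'})\leq21.\qedhere
\]
\end{proof}

We can now assemble the factorization.

\begin{theorem}\label{thm:four}
If $k\geq72$, then $SL_k(\Z)=U_kL_kU_kL_k$. For no $k\geq2$ is every matrix in $SL_k(\Z)$ a product of three unitriangular matrices.
\end{theorem}

\begin{proof}
Call $(n,c)$ \textit{good} if $\diag(g,I_c)\in W_{n+c}$ for all $g\in SL_n(\Z)$. By Proposition~\ref{prop:21} and Lemma~\ref{lem:absorb}, applied to $\diag(g,1)$, the pair $(2,22)$ is good. Proposition~\ref{prop:rules} with $s=2$ gives two rules, the second by taking $a_1=b+1$ and $a_2=b$.
\begin{enumerate}
\item If $(n,c)$ is good and $n\geq2$, then $(n+1,c)$ is good.
\item If $(n,c+b)$ is good and $n\geq b+2\geq 3$, then $(n+3b+1,c)$ is good.
\end{enumerate}
Using the first rule once, and then the second with $b=1,5,16$, we obtain the good pairs
\[
(2,22),\quad(3,22),\quad(7,21),\quad(23,16),\quad(72,0).
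\]
By the first rule, $(k,0)$ is good for all $k\geq72$.

For the second statement, suppose that a diagonal matrix $D$ equals $ulu'$ with $u,u'\in U_k$ and $l\in L_k$. Then $l=u^{-1}Du'^{-1}$ is upper triangular, so $l=I$ and hence $D=I$. The same holds for products $lul'$. Thus $\diag(-1,-1,I_{k-2})$ needs four factors.
\end{proof}

\section{Applications}\label{sec:applications}

Here we translate Theorem~\ref{thm:four} back into the language of paths, which completes the proof of Theorem~\ref{thm:A}. We then turn to rings other than $\Z$.

\subsection{Paths and friezes}

The following is a sharp form of the joining construction in \cite{ps}.

\begin{corollary}\label{cor:join}
Let $k\geq72$. For any frames $F$ and $F'$, there is a frame $V$ such that the columns of $(F\ V\ F')$ form a path. Equivalently, every matrix in $SL_k(\Z)$ is a product of $2k$ $J$ matrices. Some matrices in $SL_k(\Z)$ are not products of fewer $J$ matrices.
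\end{corollary}

\begin{proof}
The first two statements follow from Theorem~\ref{thm:four} and Proposition~\ref{prop:paths}, applied to $F^{-1}F'$.

For the last, let $g$ be a frame whose first two columns are $-\eps e_k$ and $e_{k-1}$. Suppose that a path $\gamma_1,\ldots,\gamma_{k+t}$ with $t<2k$ begins with $I_k$ and ends with $g$. Then $\gamma_{t+1}=-\eps\gamma_k$ and $\gamma_{t+2}=\gamma_{k-1}$. If $t\leq2k-2$ and $t\neq k-1$, then $\gamma_{t+1}$ and $\gamma_k$ are two columns of one frame of the path, which is impossible. If $t=k-1$, then the same is true of $\gamma_{t+2}$ and $\gamma_{k-1}$. If $t=2k-1$, then
\[
\det(\gamma_{k+1},\ldots,\gamma_{2k})=-\det(\gamma_k,\ldots,\gamma_{2k-1})=-1,
\]
which is again impossible.
\end{proof}

It is shown in \cite{ps} that every finite block of a tame tiling occurs in some frieze. We can now choose the period independently of the entries.

\begin{corollary}
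Let $k\geq72$ and $m,n\geq k$. Every adjacent $m\times n$ block of a tame $SL_k$-tiling occurs in the tiling of an $SL_k$-frieze of type $(k,m+n+3k-2)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ps}, the block is determined by two finite paths $\gamma_1,\ldots,\gamma_{m+k-2}$ and $\delta_1,\ldots,\delta_n$. Use $k$ vectors to join the end of $\gamma$ to the beginning of $\delta$, and another $k$ vectors to join the end of $\delta$ to the frame $\eps(\gamma_1,\ldots,\gamma_k)$. This extends to a path $\gamma'$ with $\gamma'_{i+N}=\eps\gamma'_i$ for $N=m+n+3k-2$, and $\Phi(\gamma',\gamma')$ contains the block.
\end{proof}

\subsection{Other rings}

Over a general ring, Proposition~\ref{prop:21} is replaced by the hypothesis of bounded generation.

\begin{proof}[Proof of Theorem~\ref{thm:C}(a)]
By Theorem~\ref{thm:vas}(b) we have $G_r=E_r(R)$. Lemma~\ref{lem:absorb} then shows that $((r);\cc)$ is complete, where $\cc$ consists of $m$ ones. Apply Proposition~\ref{prop:rules}(a) $s$ times with $a=1$. The first composition now has sum $r+s\geq2s-1$, so we may apply Proposition~\ref{prop:rules}(b) $m$ times with $\dd=(1)$, $a_1=s$, and $a_2=1$. The result is a complete pair $(\bb;\emptyset)$ with $|\bb|=r+s+m(s+2)$. Further applications of part (a) reach every larger $k$. Thus $E_k(R)\subseteq G_k\subseteq W_k\subseteq E_k(R)$.
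\end{proof}

\begin{remark}
The hypothesis holds with $s=2$ and $r=3$ for the ring of integers of any number field \cite{ck83} and for $\mathbb F_q[t]$ \cite{nica}. For these rings $E_k(R)=SL_k(R)$ when $k\geq3$. The hypothesis cannot be dropped, since the conclusion of part (a) implies that $E_k(R)$ is boundedly generated, and this fails for $\mathbb C[t]$ by \cite{vdk}.
\end{remark}

\section{Commutators}\label{sec:commutators}

In this section we prove Theorem~\ref{thm:C}(b). Theorem~\ref{thm:B} is its special case $R=\Z$, in view of \cite{ck83}. We write $[g,h]=ghg^{-1}h^{-1}$. Producing a commutator from two triangular matrices with prescribed spectra is a standard device over fields \cite{sourour}. Over $\Z$ there are too few units for this, so we use blocks with cyclotomic spectra instead.

\subsection{Separated compositions}

We first isolate the property of a composition that we need.

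\begin{definition}
A composition $\bb=(b_1,\ldots,b_t)$ is \textit{separated} if there are matrices $D_i\in GL_{b_i}(\Z)$ and polynomials $f_i\in\Z[x]$ such that the following hold.
\begin{enumerate}
\item We have $f_i(D_i)=0$ for all $i$.
\item For $i\neq j$, the polynomials $f_i$ and $f_j$ generate the unit ideal of $\Z[x]$.
\item For $D=\diag(D_1,\ldots,D_t)$, at least one of $\pm D$ has determinant $1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:comm}
If $\bb$ is separated and $k=|\bb|$, then every element of $W_\bb$ is a product of two commutators in $E_k(R)$.
\end{lemma}

\begin{proof}
For $i\neq j$, let $\lambda$ be left multiplication by $D_i$ and let $\rho$ be right multiplication by $D_j$, acting on $b_i\times b_j$ matrices over $R$. These maps commute, and $f_i(\lambda)=f_j(\rho)=0$. By (2), the map $f_j(\lambda)=f_j(\lambda)-f_j(\rho)$ is invertible. It is a multiple of $\lambda-\rho$, so $Z\mapsto D_iZ-ZD_j$ is bijective.

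Let $T$ be block upper triangular with diagonal blocks $D_1,\ldots,D_t$. Conjugate $T$ by the element of $U_\bb$ whose only nonzero off-diagonal block is $Z$, in position $(i,j)$. This adds $ZD_j-D_iZ$ to the block $(i,j)$, and otherwise changes only blocks that are farther from the diagonal. Clearing the blocks in order of $j-i$, we see that $T$ is conjugate to $D$ by an element of $U_\bb$. The analogous statement holds for lower triangular matrices.

Now let $l\in L_\bb$ and $u\in U_\bb$. By the above, $Dl^{-1}=xDx^{-1}$ and $Du=yDy^{-1}$ for some $x\in L_\bb$ and $y\in U_\bb$. Therefore
\[
lu=(xD^{-1}x^{-1})(yDy^{-1})=[\,\pm xD^{-1}x^{-1},\ yx^{-1}\,].
\]
By (3), we may choose the sign so that both entries lie in $E_k(R)$. Thus every element of $L_\bb U_\bb$ is a commutator.

Finally, an element $ulu'l'$ of $W_\bb$ equals $uu'\,[u'^{-1},l]\,ll'$. It is conjugate in $E_k(R)$ to $[u'^{-1},l]\cdot(ll')(uu')$, which is a product of two commutators.
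\end{proof}

\subsection{Choosing the blocks}

Let $p_1=3,p_2=5,\ldots$ be the odd primes, and set $d_i=p_i-1$.

\begin{lemma}\label{lem:separated}
Suppose that the parts of $\bb$ are, in some order, an even number $n_0$, the numbers $d_2,\ldots,d_j$, and possibly one further number $e$. Then $\bb$ is separated.
\end{lemma}

\begin{proof}
Let $\varphi_p=1+x+\cdots+x^{p-1}$. For the part $d_i$, use $\varphi_{p_i}$ and its companion matrix. For $n_0$, use $\varphi_3$ and the direct sum of $n_0/2$ copies of its companion matrix. For $e$, use $x+1$ and $-I_e$.

The Euclidean algorithm on the exponents shows that $\varphi_p$ and $\varphi_q$ generate the unit ideal for distinct primes $p$ and $q$. The same is true of $\varphi_p$ and $x+1$, because $\varphi_p(-1)=1$. All the companion matrices have even size and determinant $1$. Hence $\det D=1$ unless $e$ is odd, in which case $|\bb|$ is odd and $\det(-D)=1$.
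\end{proof}

\begin{proposition}\label{prop:blocks}
Under the hypotheses of Theorem~\ref{thm:C}, for every sufficiently large $k$ there is a separated composition $\bb$ of $k$ with $G_k=W_\bb$.
\end{proposition}

\begin{proof}
By the prime number theorem, $d_{j+t}/(d_1+\cdots+d_j)$ tends to $0$ as $j\to\infty$ for each fixed $t$. We may therefore choose an even $n_0\geq r$ so large that the numbers $N_j=n_0+d_2+\cdots+d_j$, with $N_1=n_0$, satisfy
\begin{equation}\label{eq:growth}
N_j\geq d_{j+1}+s-1\qquad\text{for all }j\geq1.
\end{equation}

When $a=1$, the groups $\mathcal U$ and $\mathcal L$ consist of transvections. By Lemma~\ref{lem:bass}(b), equation \eqref{eq:pivot}, and the equality $G_r=E_r(R)$, every element of $G_{n_0}$ is thus a product of $m+4(n_0-r)$ transvections. Fix $t\geq s$ that is at least this number, and choose $J$ with $N_J\geq2d_{J+3t}+s$.

Let $\cc=(d_{J+1},\ldots,d_{J+t})$. By Lemma~\ref{lem:absorb}, the pair $((n_0);\cc)$ is complete. Apply Proposition~\ref{prop:rules}(a) with $a=d_2,\ldots,d_J$ in turn, as \eqref{eq:growth} allows. The first composition now has sum $N_J$. Next, for $i=1,\ldots,t$, apply Proposition~\ref{prop:rules}(b) with
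\[
\dd=(d_{J+i}),\qquad a_1=d_{J+t+2i},\qquad a_2=d_{J+t+2i-1}.
\]
Its hypotheses hold because $a_1\geq d_{J+i}+t$, $a_2\geq d_{J+i}$, and $a_1+a_2+s\leq N_J$. We obtain a complete pair $(\bb;\emptyset)$ whose parts are $n_0,d_2,\ldots,d_{J+3t}$ in some order.

By \eqref{eq:growth} and Proposition~\ref{prop:rules}(a), we can keep adding the parts $d_j$ one at a time. This gives a complete pair of sum $N_j$ for every $j\geq J+3t$. Given $k\geq N_{J+3t}$, choose $j$ with $N_j\leq k<N_{j+1}$. If $e=k-N_j$ is positive, then $e<d_{j+1}$, so \eqref{eq:growth} allows us to add one more part equal to $e$. The resulting composition of $k$ is separated by Lemma~\ref{lem:separated}. All the choices depend only on $s$, $r$, and $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(b)]
Since $E_k(R)\subseteq G_k$, this follows from Proposition~\ref{prop:blocks} and Lemma~\ref{lem:comm}.
\end{proof}

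In particular, for all large $k$ the commutator width of $SL_k(\Z)$ is either one or two.

\end{document}
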